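\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\title[Skeleta of reflection arrangements]{Skeleta of reflection arrangements\\ and the Cohen--Macaulay property}
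\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A skeleton of a hyperplane arrangement is the union of its flats of a fixed codimension. We prove that every skeleton of the reflection arrangement of a group $G(m,p,n)$ is Cohen--Macaulay, and we determine its radical ideal. Together with the known case of codimension two, this gives the Cohen--Macaulay property for all complex reflection groups with no factor among the five sporadic groups of rank at least five. Those five groups remain open. We also obtain a sharp bound on the regularity of the symbolic powers of any union of flats in any arrangement.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equations and the depth of the varieties into which a reflection group stratifies the space it acts on.

Let $\A$ be an arrangement of linear hyperplanes in $\C^n$ and let $R=\C[x_1,\ldots,x_n]$. The \emph{skeleton} $X_c(\A)$ is the union of the flats of $\A$ of codimension $c$. We write $J_c(\A)$ for its radical ideal, and we call the skeleton Cohen--Macaulay when $R/J_c(\A)$ is. Thus $X_1(\A)$ is the union of the hyperplanes and $X_2(\A)$ is its singular locus.

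When $\A=\A(G)$ is the arrangement of a finite complex reflection group, a theorem of Steinberg \cite{St} describes each skeleton, as a set, by a rank condition on the Jacobian matrix of the basic invariants. This leaves two problems: to find generators for $J_c(\A)$, and to decide whether the skeleton is Cohen--Macaulay. For the symmetric groups the first was solved by Kleitman and Lov\'asz \cite{Lo}, and the second is answered in \cite{WY}. In codimension two, Drabkin and Seceleanu \cite{DrS} solved both for all irreducible groups. Our main result treats every codimension. We state it in the notation of Shephard and Todd \cite{ST}.

\begin{thmA}[Theorem \ref{thm:CM}]
\label{thmA}
Let $G$ be a finite complex reflection group with no irreducible factor among
\[
G_{33},\quad G_{34},\quad G_{35}=E_6,\quad G_{36}=E_7,\quad G_{37}=E_8.
\]
Then every skeleton of $\A(G)$ is Cohen--Macaulay.
\end{thmA}

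We do not settle the five excluded groups, and we know of no counterexample among them. What is left of the problem for arbitrary $G$ concerns twelve specific ideals, listed in section \ref{s:questions}.

The substance of Theorem \ref{thmA} lies in the monomial groups $G(m,m,n)$. As far as we know, the range $3\leq c\leq n-2$ was open for these groups, already for the Weyl groups $D_n=G(2,2,n)$. For $S\subseteq[n]=\{1,\ldots,n\}$ put
\[
\bar S=[n]\setminus S,\qquad x_S=\prod_{i\in S}x_i,\qquad \Delta_S=\prod_{i,j\in S,\ i<j}(x_j^m-x_i^m).
\]

\begin{thmA}[Theorems \ref{thm:equations} and \ref{thm:regmonomial}]
\label{thmB}
Let $\A=\A(G(m,m,n))$ with $m\geq2$, let $2\leq c\leq n-1$, and set $d=n-c$. Then
\[
J_c(\A)=\bigl(x_S\Delta_S,\ x_{\bar S}\Delta_S \mid S\subseteq[n],\ |S|=d+1\bigr),
\]
and these generators are minimal when $c\geq3$. Moreover
\[
\reg R/J_c(\A)=m\binom{d+1}{2}+md(c-2)+d+\max\{0,md-n\}.
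\]
\end{thmA}

Both families of generators have a meaning in invariant theory. The polynomials $x_S\Delta_S$ are the maximal minors of the coefficient matrix of the invariant derivations $\sum_ix_i^{jm+1}\partial/\partial x_i$ with $0\leq j\leq d$. Up to scalars, the polynomials $x_{\bar S}\Delta_S$ are the maximal minors of the Jacobian matrix of the invariants $x_1\cdots x_n$ and $\sum_ix_i^{jm}$ with $1\leq j\leq d$. For $c=2$ the second family suffices, and the Hilbert--Burch theorem applies \cite{DrS}. For $c\geq 3$ both families are needed. We handle this by filtering the coordinate ring with Cohen--Macaulay modules supported on smaller determinantal varieties.

Our last result bounds the degrees of the equations and syzygies with no assumption of symmetry.

\begin{thmA}[Theorem \ref{thm:reggeneral}]
\label{thmC}
Let $\A$ be any arrangement and let $I$ be the radical ideal of a nonempty union of flats of $\A$, each of codimension at least $c\geq1$. Then the symbolic powers of $I$ satisfy
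\[
\reg I^{(s)}\leq s\,(|\A|-c+1)\qquad\text{for all } s\geq1.
\]
The bound is attained for all values of $|\A|\geq c$ and $s$.
\end{thmA}

In particular, the reduced singular locus of $h\geq 2$ hyperplanes is always cut out by forms of degree at most $h-1$. Theorem \ref{thmC} is an application of the approximation method of Derksen and Sidman \cite{DS2}.

Section \ref{s:background} fixes notation and reviews earlier work. The ideals for the infinite family are determined in section \ref{s:equations}, and Theorem \ref{thmA} is deduced in section \ref{s:CM}. Section \ref{s:regularity} contains the results on regularity, and section \ref{s:questions} records what remains open.

\section{Background}
\label{s:background}

\subsection{Reflection arrangements and their skeleta}
\label{ss:flats}

A \emph{flat} of $\A$ is an intersection of hyperplanes of $\A$, and $\rank\A$ is the largest codimension of a flat. We put $J_c(\A)=R$ for $c>\rank\A$, so that
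\[
0=J_0(\A)\subseteq J_1(\A)\subseteq J_2(\A)\subseteq\cdots.
\]
If $G$ is a finite group generated by pseudoreflections, then $\A(G)$ consists of the hyperplanes fixed by the pseudoreflections in $G$.

By \cite{ST}, an irreducible group $G$ is a symmetric group, a group $G(m,p,n)$ with $m\geq2$ and $p\mid m$, or one of the sporadic groups $G_4,\ldots,G_{37}$. The groups $G_4,\ldots,G_{32}$ have rank at most four. The groups $G_{33},\ldots,G_{37}$ have ranks $5,6,6,7,8$.

For $m\geq2$ and $0\leq t\leq n$, the \emph{intermediate arrangement} $\A^t_n(m)$ is defined by
\[
x_1\cdots x_t\prod_{1\leq i<j\leq n}(x_j^m-x_i^m).
\]
One has $\A(G(m,m,n))=\A_n^0(m)$, and $\A(G(m,p,n))=\A^n_n(m)$ for $p<m$. The other values of $t$ occur when these arrangements are restricted to flats; see \cite[Section 6.4]{OT}.

To describe the flats, fix integers $m,d\geq1$ and a finite ordered set $N$. Choose a subset $Z\subseteq N$ and a partition of $N\setminus Z$ into $d$ nonempty blocks. Impose the equations $x_i=0$ for $i\in Z$. In each block, with least element $b$, impose an equation $x_i=\zeta_ix_b$ with $\zeta_i^m=1$ for every other element $i$. We call the resulting $d$-dimensional subspace of $\C^N$ a \emph{block subspace with zero set $Z$}. Different choices give different subspaces.

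Let $Y_Z$ be the union of the block subspaces with zero set $Z$. Their number is $\phi(|N|-|Z|)$, where $\phi(k)$ is $m^{k-d}$ times the number of partitions of a $k$-element set into $d$ blocks. In particular $\phi(k)=0$ for $k<d$.

The $d$-dimensional flats of the arrangement of the symmetric group are the block subspaces with $m=1$ and $Z=\emptyset$. The $d$-dimensional flats of $\A^t_n(m)$ are the block subspaces whose zero set is not one of $\{t+1\},\ldots,\{n\}$. Indeed, a set of hyperplanes defines a graph on $[n]$, and each connected component either gives a block or forces all its coordinates to vanish. An isolated vertex $i$ can be forced to vanish only if $i\leq t$. Any set of two or more coordinates can be forced to vanish, because $m\geq 2$.

\subsection{Equations and depth of subspace arrangements}

Unions of linear subspaces need not be Cohen--Macaulay even when they are highly symmetric, as the work of Brookner, Corwin, Etingof and Sam on symmetric groups shows \cite{BCES}. Skeleta of generic arrangements are Cohen--Macaulay \cite{GHM}, but for special arrangements this can fail already in codimension two \cite{MNS}. For Coxeter groups the singular locus was studied by Granger, Mond and Schulze \cite{GMS}, and for monomial groups by Malara and Szpond \cite{MS}. We shall use the following general result.

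\begin{thm}[Drabkin--Seceleanu {\cite[Theorem 3.1]{DrS}}]
\label{thm:codim2}
If $G$ is an irreducible complex reflection group of rank at least two, then $R/J_2(\A(G))$ is Cohen--Macaulay.
\end{thm}

Bj\"orner, Peeva and Sidman \cite{BPS} asked when the ideal of a subspace arrangement is generated by products of linear forms. Sidman \cite{Si} gave families of such ideals inside reflection arrangements. Theorem \ref{thm:equations} below shows that the skeleta of all intermediate arrangements have this property.

Derksen and Sidman \cite{DS1} bounded the regularity of the ideal of a union of subspaces by the number of subspaces. Improvements under genericity assumptions appear in \cite{CT,HHT}. For a union of flats the number of subspaces can be exponential in $|\A|$, whereas the bound in Theorem \ref{thmC} is linear in $|\A|$. For coordinate subspaces, that is, for squarefree monomial ideals, bounds of this kind are known; see \cite{HT}.

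All modules below are finitely generated and graded. We use the following standard facts, for which \cite{Ei} is a reference. A nonzero submodule of a Cohen--Macaulay module has the same dimension as the module. An extension of two Cohen--Macaulay modules of dimension $d$ is Cohen--Macaulay, and its regularity is the larger of their regularities. A Cohen--Macaulay module $M$ of codimension $c$ has regularity equal to the top degree of $\Tor_c(M,\C)$ minus $c$.

\section{Defining equations}
\label{s:equations}

The goal of this section is the following theorem.

\begin{thm}
\label{thm:equations}
Let $\A=\A^t_n(m)$ with $m\geq2$ and $0\leq t\leq n$, and let $1\leq c\leq n-1$. Then:
\begin{enumerate}
\item $R/J_c(\A)$ is Cohen--Macaulay;
\item $J_c(\A)$ is generated by the polynomials $x_S\Delta_S$ and $x_{\bar S\cup[t]}\Delta_S$, where $S\subseteq [n]$ and $|S|=n-c+1$;
\item if $t=0$ and $c\geq3$, these $2\binom{n}{c-1}$ polynomials are minimal generators.
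\end{enumerate}
\end{thm}

The proof is an induction which passes through unions of block subspaces that are not skeleta. We fix $m,d\geq1$ throughout. We write $R_N=\C[x_i\mid i\in N]$ and $y_i=x_i^m$.

\subsection{General strategy}

In \cite{DrS} a determinantal ideal is identified with $J_2(\A)$ by comparing multiplicities. We need a form of that comparison in which the Cohen--Macaulay property is part of the conclusion. For a module $M$ of dimension at most $d$, let $e(M)$ be its multiplicity if $\dim M=d$, and zero otherwise. This number is additive in short exact sequences.

\begin{lem}
\label{lem:count}
Let $X\subseteq\C^N$ be a union of $e\geq 1$ distinct linear subspaces of dimension $d$, and let $I$ be a homogeneous ideal vanishing on $X$. Suppose that $R_N/I$ has a finite filtration with factors $Q_j$, and that there are surjections $M_j\to Q_j$ such that
\begin{enumerate}
\item each $M_j$ is zero or Cohen--Macaulay of dimension $d$;
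\item $\sum_je(M_j)\leq e$.
\end{enumerate}
Then the surjections are isomorphisms, $R_N/I$ is Cohen--Macaulay, and $I$ is the radical ideal $I(X)$ of $X$.
\end{lem}

\begin{proof}
We have
\[
e=e(R_N/I(X))\leq e(R_N/I)=\sum_je(Q_j)\leq\sum_je(M_j)\leq e,
\]
so equality holds throughout. The kernel of $M_j\to Q_j$ therefore has dimension less than $d$, and it is zero by (1). Hence $R_N/I$ is Cohen--Macaulay of dimension $d$. Its submodule $I(X)/I$ also has dimension less than $d$, so it is zero.
\end{proof}

The modules $M_j$ will come from maximal minors. For $i$ in an ordered set $U$, let $\varepsilon(i,U)=(-1)^{|\{u\in U\mid u<i\}|}$.

\begin{lem}[Eagon--Northcott, see {\cite[Appendix A2.6]{Ei}}]
\label{lem:EN}
Let $M$ be a $k\times l$ matrix over $R_N$ with $k\leq l$. Suppose that its maximal minors $[S]$, indexed by sets of columns, are homogeneous and generate a proper ideal $I$ of height $l-k+1$. Then the Eagon--Northcott complex of $M$ is a free resolution of $R_N/I$. In particular $R_N/I$ is Cohen--Macaulay, and the syzygies of the minors are generated by the relations
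\[
\sum_{i\in U}\varepsilon(i,U)M_{ji}\,[U\setminus\{i\}]=0,
\]
where $U$ is a set of $k+1$ columns and $j$ is a row.
\end{lem}

We record these relations for the Vandermonde matrix. If $|U|=k+1$, expansion along a row gives
\begin{equation}
\label{eq:laplace}
\sum_{i\in U}\varepsilon(i,U)\,y_i^j\,\Delta_{U\setminus\{i\}}=
\begin{cases}0&\text{if } 0\leq j<k,\\ (-1)^k\Delta_U&\text{if } j=k.\end{cases}
\end{equation}

\subsection{Symmetric and full monomial groups}

For $W\subseteq N$ define
\[
\fb(N,W)=\bigl(x_{S\cap W}\Delta_S\mid S\subseteq N,\ |S|=d+1\bigr)\subseteq R_N.
\]
The next proposition covers the symmetric groups ($m=1$ and $W=\emptyset$) and the groups $G(m,1,n)$ ($W=N$). It is a routine extension of results in \cite{Lo,WY,Si,DrS}.

\begin{prop}
\label{prop:det}
Let $|N|\geq d$. Then $\fb(N,W)$ is the radical ideal of $\bigcup_{Z\subseteq W}Y_Z$, and $R_N/\fb(N,W)$ is Cohen--Macaulay of dimension $d$. If $c=|N|-d\geq1$, then
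\begin{equation}
\label{eq:regdet}
\reg R_N/\fb(N,W)=|W|+m\binom{d+1}{2}+md(c-1)-c.
\end{equation}
\end{prop}

\begin{proof}
If $|N|=d$, the ideal is zero and $Y_\emptyset=\C^N$. Assume $c\geq1$. Let $M$ be the matrix whose $i$-th column is $(1,y_i,\ldots,y_i^d)^T$, multiplied by $x_i$ when $i\in W$. Its maximal minors are the generators of $\fb(N,W)$.

Given a point $p$, put $Z(p)=\{i\in W\mid x_i(p)=0\}$. The minors vanish at $p$ exactly when the numbers $y_i(p)$ with $i\notin Z(p)$ take at most $d$ values. This holds on $Y_Z$ for every $Z\subseteq W$. Conversely, suppose that it holds at $p$. If $|N\setminus Z(p)|\geq d$, refine the partition of $N\setminus Z(p)$ by these values into $d$ blocks; this shows $p\in Y_{Z(p)}$. Otherwise $p\in Y_Z$ for any $Z\subseteq Z(p)$ with $|N\setminus Z|=d$. So the vanishing locus is as claimed, and Lemma \ref{lem:EN} applies.

Now localize at the prime ideal of a block subspace with zero set $Z\subseteq W$. Let $S$ consist of the least elements of its blocks. For $i\notin S$, the minor on the columns $S\cup\{i\}$ is a unit times $x_i$ if $i\in Z$. It is a unit times $x_i-\zeta_ix_b$ if $i$ lies in the block of $b\in S$. These linear forms generate the prime. Thus $R_N/\fb(N,W)$ is generically reduced, and being Cohen--Macaulay it is reduced.

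The basis elements of the last module of the Eagon--Northcott complex have degrees
\[
|W|+m\binom{d+1}{2}+m(j_1+\cdots+j_{c-1}),\qquad 0\leq j_1\leq\cdots\leq j_{c-1}\leq d.
\]
The differential of the basis element of largest degree involves only the last row of $M$, or $\det M$ when $c=1$. Its coefficients thus have positive degree, so this element gives a nonzero class in $\Tor_c(R_N/\fb(N,W),\C)$. This proves \eqref{eq:regdet}.
\end{proof}

\begin{defn}
Let $P_N$ be the $R_N$-module with generators $e_S$ of degree zero, for $S\subseteq N$ with $|S|=d$, and relations
\begin{equation}
\label{eq:P}
\sum_{i\in T}\varepsilon(i,T)\,y_i^j\,e_{T\setminus\{i\}}=0\qquad(T\subseteq N,\ |T|=d+1,\ 0\leq j\leq d).
\end{equation}
Note that $P_N=0$ if $|N|<d$.
\end{defn}

\begin{lem}
\label{lem:P}
If $|N|\geq d$, then $P_N$ is Cohen--Macaulay of dimension $d$, with $e(P_N)=\phi(|N|)$ and $\reg P_N\leq(md-1)(|N|-d)$.
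\end{lem}

\begin{proof}
Put $c=|N|-d$. If $c=0$ then $P_N=R_N$, so assume $c\geq 1$. Let $\fa_k=(\Delta_S\mid |S|=k+1)$. By Proposition \ref{prop:det}, $R_N/\fa_k$ is Cohen--Macaulay of dimension $k$ for $1\leq k\leq d$, while $\fa_0=R_N$.

Send $e_S$ to $\Delta_S$. The relations \eqref{eq:P} with $j<d$ then give a presentation of $\fa_{d-1}$. This is Lemma \ref{lem:EN} for $d\geq2$, and it is clear for $d=1$. By \eqref{eq:laplace}, the relations with $j=d$ map to the generators of $\fa_d$, up to sign. We obtain an exact sequence
\[
0\longrightarrow P_N\bigl(-m\tbinom d2\bigr)\longrightarrow R_N/\fa_d\longrightarrow R_N/\fa_{d-1}\longrightarrow0.
\]
The depth lemma shows that $P_N$ is Cohen--Macaulay of dimension $d$, and $e(P_N)=e(R_N/\fa_d)=\phi(|N|)$. Finally, \eqref{eq:regdet} gives
\[
\reg R_N/\fa_d=m\tbinom d2+(md-1)c,\qquad \reg R_N/\fa_{d-1}+1=m\tbinom d2+(md-m-1)c,
\]
the second formula being needed only for $d\geq 2$. The bound on $\reg P_N$ follows.
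\end{proof}

\subsection{Monomial groups}

For $G(m,m,n)$ the zero sets of size one must be omitted, while both smaller and larger zero sets are kept. We treat a more general pattern, which is stable under the operations used in the induction.

\begin{defn}
Let $W\subseteq N$. A \emph{shifted filter} on $W$ is a possibly empty family $\F$ of nonempty subsets of $W$ with two properties:
\begin{enumerate}
\item if $Z\in\F$ and $Z\subseteq Z'\subseteq W$, then $Z'\in\F$;
\item if $Z\in\F$, $j\in Z$, $i\in W\setminus Z$ and $i<j$, then $(Z\setminus\{j\})\cup\{i\}\in\F$.
\end{enumerate}
Let $A\subseteq W$ and $S\subseteq N$ with $|S|=d+1$. The pair $(A,S)$ is \emph{$\F$-admissible} if there is no $Z\in\F$ with $Z\cap A=\emptyset$ and $|Z\cap S|=1$. We set
\[
X(N,\F)=Y_\emptyset\cup\bigcup_{Z\in\F}Y_Z,\qquad I(N,W,\F)=\bigl(x_A\Delta_S\mid (A,S)\text{ is $\F$-admissible}\bigr).
\]
\end{defn}

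On a block subspace with zero set $Z$, the polynomial $\Delta_S$ vanishes unless $S$ has exactly one element in $Z$ and one in each block. The monomial $x_A$ vanishes there if $A$ meets $Z$. Hence $I(N,W,\F)$ vanishes on $X(N,\F)$.

\begin{prop}
\label{prop:main}
Let $|N|\geq d$ and let $\F$ be a shifted filter on $W\subseteq N$. Then $I(N,W,\F)$ is the radical ideal of $X(N,\F)$, and $R_N/I(N,W,\F)$ is Cohen--Macaulay of dimension $d$.
\end{prop}

\begin{proof}
We use induction on $|W|$, for all $N$ at once. If $|N|=d$, the ideal is zero and the claim is clear. Suppose next that $\F$ contains every nonempty subset of $W$, which includes the case $W=\emptyset$. Then $(A,S)$ is admissible exactly when $S\cap W\subseteq A$. So the ideal is $\fb(N,W)$, and Proposition \ref{prop:det} applies.

In the remaining case let $w$ be the largest element of $W$. Then $\{w\}\notin\F$, since otherwise $\F$ would contain all singletons. Moving the elements of $N\setminus W$ to the beginning of $N$ changes only the signs of the $\Delta_S$, so we may assume that $w$ is the largest element of $N$. Put $N'=N\setminus\{w\}$, $W'=W\setminus\{w\}$ and
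\[
\F_0=\{Z\subseteq W'\mid Z\in\F\},\qquad\F_1=\{Z\subseteq W'\mid Z\cup\{w\}\in\F\}.
\]
These are shifted filters on $W'$, and $\F_0\subseteq\F_1$. Consider the ideals
\[
I=I(N,W,\F),\qquad L=I(N,W',\F_0)
\]
of $R_N$, and the ideals
\[
L_0=I(N',W',\F_0),\qquad L_1=I(N',W',\F_1)
\]
of $R_{N'}$. The inductive hypothesis applies to $L$, $L_0$ and $L_1$. We have
\begin{equation}
\label{eq:inclusions}
x_wL\subseteq I\subseteq L,\qquad L_1\subseteq L_0\subseteq L,\qquad L_1\subseteq I.
\end{equation}
Indeed, if $(A,S)$ is $\F_0$-admissible, then $(A\cup\{w\},S)$ is $\F$-admissible. The inclusion $I\subseteq L$ holds because $L$ is the full ideal of $X(N,\F_0)\subseteq X(N,\F)$. The middle inclusions are immediate from the definitions. The last one holds because $Z\setminus\{w\}\in\F_1$ for all $Z\in\F$.

Put $K=I+L_0R_N$. We shall refine the chain $I\subseteq K\subseteq L\subseteq R_N$ and apply Lemma \ref{lem:count}.

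\smallskip
\emph{Step 1: the module $K/I$.}
By \eqref{eq:inclusions}, this module is killed by $x_w$ and is a quotient of $L_0/L_1$. The latter is the kernel of the surjection $R_{N'}/L_1\to R_{N'}/L_0$ between Cohen--Macaulay rings of dimension $d$. It is therefore zero or Cohen--Macaulay of dimension $d$, and
\begin{equation}
\label{eq:e1}
e(L_0/L_1)=\sum_{Z\in\F_1\setminus\F_0}\phi(|N'|-|Z|).
\end{equation}

\smallskip
\emph{Step 2: generators of $L/K$.}
For $B\subseteq W'$ define the ideal
\[
D_B=\bigl(x_{W'\setminus B}\,\Delta_{S\cup\{w\}}\mid S\subseteq N'\setminus B,\ |S|=d\bigr).
\]
Each pair $(W'\setminus B,S\cup\{w\})$ occurring here is $\F_0$-admissible, because $B$ is disjoint from $S\cup\{w\}$. So $D_B\subseteq L$. We claim that
\begin{equation}
\label{eq:sum}
L=K+\sum_{B\subseteq W'}D_B.
\end{equation}

The generators of $L$ that do not involve $x_w$ lie in $L_0$. Consider a generator $x_A\Delta_{S\cup\{w\}}$. If $S\cap W'\subseteq A$, it lies in $D_{W'\setminus S}$. Otherwise choose $s\in(S\cap W')\setminus A$. We show that $(A,S\cup\{w\})$ is then $\F$-admissible, so that the generator lies in $I$.

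Suppose that $Z\in\F$ avoids $A$ and meets $S\cup\{w\}$ in one element. By $\F_0$-admissibility we have $w\in Z$, and hence $Z\cap S=\emptyset$. Since $\F$ is shifted, $(Z\setminus\{w\})\cup\{s\}$ belongs to $\F_0$. This set also avoids $A$ and meets $S\cup\{w\}$ in one element, a contradiction. This proves \eqref{eq:sum}.

\smallskip
\emph{Step 3: if $B\notin\F_0$, then $D_B\subseteq K$.}
Put $A=W'\setminus B$ and take $S\subseteq N'\setminus B$ with $|S|=d$. If $B=\emptyset$, the only nonempty subset of $W$ avoiding $A$ is $\{w\}$, which is not in $\F$. So $x_A\Delta_{S\cup\{w\}}\in I$.

If $B\neq\emptyset$, choose $z\in B$. Apply \eqref{eq:laplace} with $U=S\cup\{z,w\}$ and $j=0$, and multiply by $x_A$:
\[
x_A\Delta_{S\cup\{w\}}=\pm\,x_A\Delta_{S\cup\{z\}}+\sum_{s\in S}\pm\,x_A\Delta_{U\setminus\{s\}}.
\]
No subset of $B$ belongs to $\F_0$, so the first term on the right lies in $L_0$. Now let $Z\in\F$ avoid $A$, that is, $Z\subseteq B\cup\{w\}$. Then $w\in Z$. Also $z\in Z$, since otherwise $(Z\setminus\{w\})\cup\{z\}$ would be a subset of $B$ in $\F_0$. Thus $Z$ meets each set $U\setminus\{s\}$ in at least two elements. The remaining terms therefore lie in $I$.

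\smallskip
\emph{Step 4: the filtration of $L/K$.}
Starting from $K$, add the ideals $D_B$ one at a time, in order of increasing $|B|$. Let $Q_B$ be the factor produced by $D_B$. By Steps 2 and 3 this is a filtration of $L/K$, and $Q_B=0$ unless $B\in\F_0$.

The variable $x_w$ kills $Q_B$ by \eqref{eq:inclusions}. So does $x_z$ for $z\in B$, because $x_zD_B\subseteq D_{B\setminus\{z\}}$. Thus $Q_B$ is a module over $R_{N'\setminus B}$, generated by the classes of the generators of $D_B$. Let $T\subseteq N'\setminus B$ with $|T|=d+1$, and let $0\leq j\leq d$. Then \eqref{eq:laplace}, applied to $T\cup\{w\}$, gives
\[
\sum_{i\in T}\varepsilon(i,T)\,y_i^j\,x_{W'\setminus B}\,\Delta_{(T\setminus\{i\})\cup\{w\}}=\pm\,y_w^j\,x_{W'\setminus B}\,\Delta_T.
\]
Since $B\cap T=\emptyset$, the pair $(W'\setminus B,T)$ is $\F_0$-admissible. So the right side lies in $L_0R_N\subseteq K$. The generators of $Q_B$ therefore satisfy \eqref{eq:P}, and we get a surjection
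\begin{equation}
\label{eq:QB}
P_{N'\setminus B}\Bigl(-|W'\setminus B|-m\tbinom{d+1}{2}\Bigr)\longrightarrow Q_B.
\end{equation}

\smallskip
\emph{Step 5: the count.}
The factors of our filtration of $R_N/I$ are $R_N/L$, a quotient of $L_0/L_1$, and a quotient of $P_{N'\setminus B}$ for each $B\in\F_0$. The multiplicity of $R_N/L$ is the number of components of $X(N,\F)$ whose zero set does not contain $w$. By \eqref{eq:e1} and Lemma \ref{lem:P},
\[
e(L_0/L_1)+\sum_{B\in\F_0}e(P_{N'\setminus B})=\sum_{Z\in\F_1}\phi(|N'|-|Z|).
\]
This is the number of components whose zero set contains $w$. Lemma \ref{lem:count} now completes the induction. It also shows that $K/I\cong L_0/L_1$, and that \eqref{eq:QB} is an isomorphism for $B\in\F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
Take $d=n-c$ and $N=W=[n]$. Let $\F$ consist of all nonempty subsets other than $\{t+1\},\ldots,\{n\}$. This is a shifted filter, and $X_c(\A)=X(N,\F)$ by subsection \ref{ss:flats}. So Proposition \ref{prop:main} gives (1).

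The pairs $(S,S)$ and $(\bar S\cup[t],S)$ are admissible. Conversely, let $(A,S)$ be admissible with $S\not\subseteq A$, and let $s\in S\setminus A$ be arbitrary. Testing $Z=\{s\}$ gives $s>t$. Testing $Z=\{s,i\}$ for $i\in\bar S$ gives $\bar S\subseteq A$. Hence $\bar S\cup[t]\subseteq A$, which proves (2).

For (3), grade $R$ by total degree and by exponent vectors modulo $m$. Each generator has the form $x_C\Delta_S$ with $C\in\{S,\bar S\}$, and it is homogeneous for both gradings. Since $m\geq2$, the only monomial with the same two degrees as $x_C$ is $x_C$ itself. So if $x_C\Delta_S$ is redundant, then $\Delta_S$ is a $\C$-linear combination of the $\Delta_{S'}$ coming from the other generators $x_{C'}\Delta_{S'}$ with $C'\subseteq C$.

If $C=S$, each such $S'$ contains $\bar S$, which has $c-1\geq2$ elements. All these $\Delta_{S'}$ are then divisible by $y_i-y_j$ for two fixed indices $i,j\in\bar S$, whereas $\Delta_S$ is not. If $C=\bar S$, each such $S'$ is disjoint from $S$, whereas $\Delta_S$ is a nonconstant polynomial in the variables indexed by $S$. Both cases are impossible.
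\end{proof}

\section{Cohen--Macaulay skeleta of reflection arrangements}
\label{s:CM}

\subsection{Reduction to the irreducible case}

For an arrangement $\A$ and $c\geq0$, let $E_c(\A)=J_{c+1}(\A)/J_c(\A)$. These modules let us treat all skeleta at once.

\begin{lem}
\label{lem:layers}
All skeleta of $\A$ are Cohen--Macaulay if and only if $\pd E_c(\A)\leq c$ for all $c\geq0$.
\end{lem}

\begin{proof}
By the Auslander--Buchsbaum formula, the first condition says that $\pd J_c(\A)\leq c-1$ for $1\leq c\leq\rank\A$. For larger $c$ this inequality is automatic. If it holds for all $c\geq1$, then the sequence
\[
0\longrightarrow J_c(\A)\longrightarrow J_{c+1}(\A)\longrightarrow E_c(\A)\longrightarrow0
\]
gives $\pd E_c(\A)\leq c$. Conversely, $J_c(\A)$ has a filtration with factors $E_0(\A),\ldots,E_{c-1}(\A)$.
\end{proof}

The formula for $J_c$ in the next lemma appears, for $c=2$, in \cite[Lemma 5.1]{DrS}.

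\begin{lem}
\label{lem:products}
For arrangements $\A'$ and $\A''$ and $c\geq 1$ one has
\[
J_c(\A'\times\A'')=\sum_{a+b=c-1}J_{a+1}(\A')\otimes_\C J_{b+1}(\A''),
\]
where $a,b\geq 0$. If all skeleta of $\A'$ and $\A''$ are Cohen--Macaulay, then so are all skeleta of $\A'\times\A''$.
\end{lem}

\begin{proof}
Let $R'$ and $R''$ be the two coordinate rings. Choose vector space decompositions $R'=\bigoplus_{a\geq 0}U'_a$ and $R''=\bigoplus_{b\geq0}U''_b$ with $J_i(\A')=\bigoplus_{a<i}U'_a$ and $J_j(\A'')=\bigoplus_{b<j}U''_b$. The skeleton $X_c(\A'\times\A'')$ is the union of the products $X_i(\A')\times X_j(\A'')$ with $i+j=c$. Hence
\[
J_c(\A'\times\A'')=\bigcap_{i+j=c}\bigl(J_i(\A')\otimes R''+R'\otimes J_j(\A'')\bigr)=\bigoplus_{a+b<c}U'_a\otimes U''_b.
\]
This is the stated formula. It says that the filtration by the ideals $J_c(\A'\times\A'')$ is the tensor product of the two given filtrations. So there is an isomorphism of $R'\otimes R''$-modules
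\[
E_c(\A'\times\A'')\cong\bigoplus_{a+b=c}E_a(\A')\otimes_\C E_b(\A'').
\]
A tensor product over $\C$ of free resolutions is a free resolution, so Lemma \ref{lem:layers} gives the second claim.
\end{proof}

\subsection{Conclusion}

We can now prove Theorem \ref{thmA}.

\begin{thm}
\label{thm:CM}
Let $G$ be a finite complex reflection group with no irreducible factor among $G_{33},\ldots,G_{37}$. Then every skeleton of $\A(G)$ is Cohen--Macaulay.
\end{thm}

\begin{proof}
A trivial summand of the representation only adjoins variables. By Lemma \ref{lem:products} we may thus assume that $G$ is irreducible, of rank $n$.

Three codimensions are automatic. The ideal $J_1(\A(G))$ is principal, the ideal $J_n(\A(G))$ is maximal, and $R/J_{n-1}(\A(G))$ is reduced of dimension one. Together with Theorem \ref{thm:codim2}, this settles all groups of rank at most four, including $G_4,\ldots,G_{32}$. The symmetric groups are covered by Proposition \ref{prop:det} with $m=1$ and $W=\emptyset$. The groups $G(m,p,n)$ with $m\geq2$ are covered by Theorem \ref{thm:equations}.
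\end{proof}

\section{Regularity}
\label{s:regularity}

\subsection{Monomial groups}

For the symmetric and full monomial groups the regularity is given by \eqref{eq:regdet}. For $G(m,m,n)$ it can be read from the filtration constructed above.

\begin{thm}
\label{thm:regmonomial}
Let $m\geq2$, $2\leq c\leq n-1$ and $d=n-c$. Then
\[
\reg R/J_c(\A(G(m,m,n)))=m\binom{d+1}{2}+md(c-2)+d+\max\{0,md-n\}.
\]
\end{thm}

\begin{proof}
Fix $m$ and $d$. For $n\geq d+1$, let $\gamma(n)$ be the regularity of the coordinate ring of $X_{n-d}(\A^0_n(m))$. Let $\beta(n,u)$ be the number \eqref{eq:regdet} for $|N|=n$ and $|W|=u$, and put
\[
\rho(n)=m\binom{d+1}{2}+md(n-d-2)+d.
\]
Then $\beta(n,0)=\rho(n)+md-n$, and $\beta(n-1,u)=\rho(n)-(n-1-u)$ for $n\geq d+2$. We must show that $\gamma(n)=\max\{\beta(n,0),\rho(n)\}$ for $n\geq d+2$.

Apply the proof of Proposition \ref{prop:main} with $N=[n]$ and successively $W=[1],\ldots,[n]$, taking for $\F$ the subsets of $W$ with at least two elements. At each stage $\F_1$ consists of all nonempty subsets of $W'$, so $L_1=\fb(N',W')$. We obtain a filtration of the coordinate ring whose nonzero factors are Cohen--Macaulay of dimension $d$. Thus $\gamma(n)$ is the largest regularity of a factor. The factors are of three kinds.
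\begin{enumerate}
\item The ring $R/\fb(N,\emptyset)$ has regularity $\beta(n,0)$.
\item The modules $L_0/L_1$ vanish if $n=d+1$. Otherwise
\begin{equation}
\label{eq:max}
\max\{\reg L_0/L_1,\ \reg R_{N'}/L_0\}=\beta(n-1,|W'|)\leq\rho(n).
\end{equation}
\item The nonzero modules $Q_B$ have $|B|\geq2$. Put $k=n-1-|B|\leq n-3$. By \eqref{eq:QB} and Lemma \ref{lem:P},
\[
\reg Q_B\leq k+m\tbinom{d+1}{2}+(md-1)(k-d)=m\tbinom{d+1}{2}+md(k-d)+d<\rho(n).
\]
\end{enumerate}
It follows that $\beta(n,0)\leq\gamma(n)\leq\max\{\beta(n,0),\rho(n)\}$ for all $n\geq d+1$.

Now let $n\geq d+2$ and consider the last stage, $W=[n]$. There the maximum in \eqref{eq:max} equals $\rho(n)$, while
\[
\reg R_{N'}/L_0=\gamma(n-1)\leq\max\{\beta(n-1,0),\rho(n-1)\}<\rho(n).
\]
Hence $\reg L_0/L_1=\rho(n)$, and so $\gamma(n)\geq\rho(n)$.
\end{proof}

\subsection{Arbitrary arrangements}

The next lemma is a form of the approximation theorem of Derksen and Sidman \cite{DS2}. We include the short argument. The zero module has regularity $-\infty$.

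\begin{lem}
\label{lem:approx}
Let $\ell_1,\ldots,\ell_k$ be linear forms generating the homogeneous maximal ideal $\fm$ of $R$. Let $I$ and $I_1,\ldots,I_k$ be homogeneous ideals with $\ell_iI_i\subseteq I\subseteq I_i$ for all $i$. If $r\geq0$ and $\reg R/I_i\leq r-1$ for all $i$, then $\reg R/I\leq r$.
\end{lem}

\begin{proof}
We use induction on $\dim R$, the case $R=\C$ being clear. For a module $M$ and a general linear form $x$, the form $x$ is a nonzerodivisor on $M/H^0_\fm(M)$, and
\[
\reg M=\max\{\reg M/xM,\ \reg H^0_\fm(M)\};
\]
see \cite[Section 20.5]{Ei}. The hypotheses therefore pass to $R/(x)$, and induction gives $\reg R/(I,x)\leq r$.

It remains to show that a homogeneous element $f\in H^0_\fm(R/I)$ of degree greater than $r$ is zero. Its image in $H^0_\fm(R/(I,x))$ vanishes. So $f=xg$, where $g\in H^0_\fm(R/I)$ has degree at least $r$. The image of $g$ in each $H^0_\fm(R/I_i)$ vanishes, whence $\ell_ig=0$ for all $i$. Thus $\fm g=0$ and $f=0$.
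\end{proof}

\begin{thm}
\label{thm:reggeneral}
Let $\A$ be an arrangement of $h$ hyperplanes. Let $I$ be the radical ideal of a nonempty union of flats of $\A$, each of codimension at least $c\geq1$. Then $\reg I^{(s)}\leq s(h-c+1)$ for all $s\geq1$. Equality holds when $I=J_c(\A)$ and $\A$ consists of the coordinate hyperplanes of $\C^h$.
\end{thm}

\begin{proof}
Let $F$ run over the irreducible components of the union, so that $I^{(s)}=\bigcap_FI(F)^s$. For a function $a\colon\A\to\{0,\ldots,s\}$ put
\[
|a|=\sum_{H\in\A}a(H),\qquad a_F=\sum_{H\supseteq F}a(H),\qquad I_a=\bigcap_FI(F)^{s-a_F},
\]
where nonpositive powers equal $R$. Let $r(a)=s(h-c+1)-1-|a|$.

If $I_a\neq R$, then $a_F\leq s-1$ for some $F$. At most $h-c$ hyperplanes do not contain $F$, so $|a|\leq s-1+s(h-c)$. In other words, $r(a)<0$ forces $I_a=R$.

We prove that $\reg R/I_a\leq r(a)$ by descending induction on $|a|$. We may assume $I_a\neq R$, and hence $r(a)\geq0$. Let $\mathcal B$ be the set of hyperplanes of $\A$ that contain some $F$ with $a_F<s$. For $H\in\mathcal B$ we have $a(H)<s$, so we can increase this value by one to get a function $a_H$. If $\ell_H$ is an equation of $H$, then
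\[
\ell_HI_{a_H}\subseteq I_a\subseteq I_{a_H},\qquad\reg R/I_{a_H}\leq r(a)-1.
\]
All these ideals are extended from the polynomial subring generated by the forms $\ell_H$ with $H\in\mathcal B$. Adjoining variables does not change regularity, so Lemma \ref{lem:approx}, applied in that subring, gives $\reg R/I_a\leq r(a)$. The case $a=0$ is the asserted bound.

For the coordinate arrangement, the monomial $(x_1\cdots x_{h-c+1})^s$ lies in $J_c(\A)^{(s)}$. Its quotient by $x_i$, for $i\leq h-c+1$, does not lie in $(x_i,x_{h-c+2},\ldots,x_h)^s$. So it is a minimal generator of degree $s(h-c+1)$, and equality holds.
\end{proof}

\section{The remaining sporadic groups and open questions}
\label{s:questions}

The proof of Theorem \ref{thm:CM} applies to codimensions $1$, $2$, $n-1$ and $n$ for every irreducible group of rank $n$. By Lemma \ref{lem:products}, the theorem would therefore extend to all complex reflection groups given a positive answer to the following question.

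\begin{qst}
Is $R/J_c(\A(G))$ Cohen--Macaulay in the twelve cases below?
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$G$ & $G_{33}$ & $G_{34}$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$c$ & $3$ & $3,4$ & $3,4$ & $3,4,5$ & $3,4,5,6$
\end{tabular}
\end{center}
\end{qst}

Theorem \ref{thmB} suggests a description of the equations which makes sense for every group. The results of section \ref{s:equations} confirm it for the infinite family.

\begin{qst}
Let $G$ be irreducible of rank $n$. Is $J_c(\A(G))$ generated by the minors of size $n-c+1$ of the Jacobian matrix of the basic invariants, together with the minors of the same size of the coefficient matrix of the basic derivations?
\end{qst}

Finally, the assumption that $\F$ is shifted was used in Steps 2 and 3 of the proof of Proposition \ref{prop:main}. We do not know whether it is needed.

\begin{qst}
Is $X(N,\F)$ Cohen--Macaulay for every family $\F$ of nonempty subsets of $W$ that is closed under taking supersets in $W$?
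\end{qst}

\end{document}
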